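\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\oA}{\overline{A}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\vor}{^{\rm vor}}
\newcommand{\perf}{^{\rm perf}}
\DeclareMathOperator{\GL}{GL}

\title[The Schottky locus is extremal]{The Schottky locus is extremal in the\\ matroidal locus of Siegel space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Brunyate proved that the perfect cone and 2nd Voronoi compactifications of $A_g$ coincide near the closure of the Schottky locus. We prove a converse. Suppose that a subvariety $Z\subset A_g$ has maximal degenerations, and that the two compactifications coincide at all of them. Then $\dim Z\le 3g-3$. If equality holds and $g\ge5$, the maximal degenerations of $Z$ have, up to scaling, exactly the monodromy forms of Jacobians. In particular, the theorem of Alexeev and Brunyate fails for every irreducible subvariety properly containing the Schottky locus.
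\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For $g\ge2$, the Schottky locus $J_g\subset A_g$ is the closure of the set of Jacobians of smooth curves. It has dimension $3g-3$, and it approaches the boundary of $A_g$ in a very special way. How close does this behavior come to singling it out?

By work of Mumford and Namikawa \cite{Nam76}, the closure of $J_g$ in the 2nd Voronoi compactification $\oA_g\vor$ meets only the strata that come from graphs. Alexeev and Brunyate \cite{AB12} showed that the cones of these strata are also perfect cones. Thus $\oA_g\vor$ and the perfect cone compactification $\oA_g\perf$ agree near the closure of $J_g$. Melo and Viviani \cite{MV12} then found the largest open set on which the two agree. It is the \emph{matroidal locus} $U_g$. Its strata are indexed by simple regular matroids, and those met by Jacobians are indexed by the cographic ones.

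There is much room in $U_g$. Cographic cones have dimension at most $3g-3$, whereas matroidal cones reach the full dimension $g(g+1)/2$. The question of this paper is whether a family larger than $J_g$ can use this room. Earlier work treats particular families, such as Prym varieties \cite{CMGHL17}, or studies which individual quadratic forms are matroidal or cographic \cite{BMV11,CKS19,Man26}. Engel, de Gaay Fortman and Schreieder \cite{EGFS25} distinguish the cographic matroids among the regular ones by the integral Hodge conjecture.

We show that dimension alone distinguishes them. Let $Z\subset A_g$ be a subvariety whose closure reaches the $0$-dimensional cusp and lies, over this cusp, in $U_g$. We prove that $\dim Z\le 3g-3$ (Theorem~\ref{thm:bound}). If $\dim Z=3g-3$ and $g\ge5$, we prove that the strata over the cusp met by the closure of $Z$ are exactly the cographic ones, each in the expected dimension (Theorem~\ref{thm:extremal}). In tropical terms, the positive definite part of the tropicalization of $Z$ is that of the tropical Schottky locus of \cite{BMV11}. The hypothesis mentions neither curves nor graphs.

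This determines the degenerations of $Z$, and stops short of determining $Z$: we do not prove that $Z=J_g$. Both the existence of a maximal degeneration and the condition $g\ge5$ are needed for our results.

The proof plays regular functions against complete subvarieties, as Diaz \cite{Dia84} did for $M_g$. The functions are supplied by $K_5$-minors. The induction follows Mader's method of contracting an edge that lies in few triangles \cite{Mad68}, and it rests on Seymour's theorem on regular matroids \cite{Sey80}.

Sections~\ref{sec:locus} and~\ref{sec:systems} collect the facts about $U_g$ and about unimodular systems. In Section~\ref{sec:criterion} we bound $\dim Z$ by a combinatorial invariant. We estimate the invariant in Section~\ref{sec:good}, and treat the case of equality in Section~\ref{sec:extremal}. Section~\ref{sec:remarks} contains examples. We work over $\bC$.

\section{The matroidal locus of $\oA_g$}\label{sec:locus}

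Fix a lattice $L\simeq\bZ^g$, denoted $\Lambda^*$ in \cite{AB12}, and put $V=L\otimes\bR$. The fans of toroidal compactifications lie in the space of symmetric tensors in $V\otimes V$. We write $v^2=v\otimes v$. Linear functions on this space are quadratic forms $q$ on $V$, with $(q,v^2)=q(v)$. An integral form $q$ defines a character $\chi^q$ of the corresponding torus.

\begin{definition}
A \emph{unimodular system}, or simply a \emph{system}, of rank $g$ is a finite set $M$ of nonzero vectors of $L$, taken up to sign, such that $M$ spans $V$ and every basis of $V$ contained in $M$ is a basis of $L$.
\end{definition}

Systems are the integral realizations of simple regular matroids. An isomorphism of their matroids is induced by an element of $\GL(L)$, and the matroid is unchanged by reducing the vectors modulo $2$; see \cite{Oxl11,MV12}.

The tensors $v^2$, $v\in M$, are linearly independent and generate a 2nd Voronoi cone $\sigma(M)$ \cite{ER94}. These cones and their faces are exactly the cones common to the 2nd Voronoi and perfect cone fans \cite[Thm.~A]{MV12}. Their strata make up $U_g$.

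We use the following description of the boundary from \cite{AMRT}. Let $X$ be the toric variety, locally of finite type, of the 2nd Voronoi fan. Call an orbit \emph{interior} if its cone contains a positive definite tensor. The closure of an interior orbit is a complete toric variety, and is a union of interior orbits. There is an analytic neighborhood $X^\circ$ of the interior orbits and a map $p\colon X^\circ\to\oA_g\vor$ which is locally a quotient by a finite group. It sends the interior orbits onto the strata lying over the $0$-dimensional cusp of the Satake compactification. We write $O(M)$ for the orbit of $\sigma(M)$. It is interior.

For an irreducible closed subvariety $Z\subset A_g$, let $\wZ\subset X^\circ$ be the preimage of its closure. This is a closed analytic subset of pure dimension $\dim Z$. An arc in $\wZ$ centered on an interior orbit, and otherwise contained in the torus, is a \emph{maximal degeneration} of $Z$. Its \emph{monodromy form} is the tensor $Q$ such that $\chi^q$ has order $(q,Q)$ along the arc. It lies in the relative interior of the cone of the orbit.

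\begin{definition}
We say that $Z$ is \emph{matroidal at the cusp} if $\wZ$ meets some interior orbit, and every interior orbit that it meets has the form $O(M)$. If $\wZ$ meets $O(M)$, we say that $M$ \emph{occurs} in $Z$.
\end{definition}

The set of systems that occur is invariant under $\GL(L)$. The Schottky locus is matroidal at the cusp.

\section{Unimodular systems and quadratic forms}\label{sec:systems}

A connected simple graph $G$ gives the \emph{graphic} system $M(G)$. It consists of the vectors $\epsilon_i-\epsilon_j$, for the edges $ij$, in the hyperplane $\sum x_i=0$. A $3$-edge-connected graph $G$ of genus $g$ gives the \emph{cographic} system $M^*(G)$. It consists of the classes of the edges in $H^1(G,\bZ)$. For $g\ge2$ it has at most $3g-3$ elements, with equality iff $G$ is cubic. In that case we call the system itself \emph{cubic}. The system $M(G)$ is cographic iff $G$ is planar.

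A \emph{flat} of $M$ is a subspace $W$ spanned by elements of $M$. The nonzero images of the elements of $M$ in $V/W$ form a system $M/W$, the \emph{contraction}. A plane contains at most three elements of $M$. If it contains three, they form a \emph{triangle}, and their sum is zero for suitable signs.

\begin{definition}
A \emph{split} of $M$ is a pair of proper flats $(A,A')$ with $M\subset A\cup A'$ and $\dim (A\cap A')\le2$. Its \emph{order} is $\dim (A\cap A')=\dim A+\dim A'-g$.
\end{definition}

Whenever two subspaces cover $M$, every triangle lies in one of them, because two of its elements do. We will use the following known results.

\begin{enumerate}
\item[(S)] A system with no split is graphic, cographic, or the system $R_{10}$, which has rank $5$, ten elements and no triangles. Indeed, its matroid is $3$-connected and has no $3$-separation with at least four elements on each side, so Seymour's theorem \cite{Sey80} applies.
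\item[(R)] A system of rank $3$ is contained in $M(K_4)$. A system of rank $4$ is cographic or is $M(K_5)$. A system of rank $5$ is graphic, cographic, or $R_{10}$. See \cite{ER94,DG99}.
\item[(W)] If $M(G)$ or $M^*(G)$ has no split of order $\le1$, then the matroid determines $G$ with its labeling of edges. This is Whitney's theorem \cite[\S5.3]{Oxl11}. Moreover, an element of $\GL(L)$ fixing every vector of such a system up to sign is $\pm1$, since otherwise its eigenspaces would form a split of order $0$.
\end{enumerate}

\begin{lemma}\label{lem:cuts}
Let $M=M^*(G)$.
\begin{enumerate}
\item A triangle $T$ of $M$ is the star of a trivalent vertex, or else it spans $A\cap A'$ for a split $(A,A')$.
\item If $M$ is cubic, then for every split $(A,A')$ the set $T=M\cap A\cap A'$ is a triangle. In particular the order is $2$. Both $M\cap A$ and $M\cap A'$ are cographic systems of graphs in which $T$ is the star of a vertex.
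\end{enumerate}
\end{lemma}

\begin{proof}
(1) A triangle is a $3$-edge cut. Its two sides are connected, and their genera add up to $g-2$. A side with $k\ge2$ vertices is not a tree, since at least $k+2$ edges would leave it. So if neither side is a single vertex, the spans of the edges meeting the two sides form the required split.

(2) The complement of a flat is a union of cycles. In a cubic graph, edge-disjoint cycles are vertex-disjoint. Hence the edge sets $M\setminus A'$ and $M\setminus A$ have disjoint nonempty vertex sets $Y$ and $Y'$. There are three edge-disjoint paths from $Y$ to $Y'$ with no inner vertices in $Y\cup Y'$. Their edges lie in $T$, and $|T|\le3$. So $T$ consists of three edges from $Y$ to $Y'$, and $G$ has no other vertices. Contracting one side of this cut, or the other, gives the last claim.
\end{proof}

We now come to the main definition. An \emph{extension} of a system $S$ is a vector $w\notin S$ such that $S\cup\{w\}$ is a system.

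\begin{definition}
Let $S\subset M$ be systems of the same rank. We say that $S$ is \emph{closed} in $M$ if every integral quadratic form which vanishes on $S$, and is nonnegative on all extensions of $S$, vanishes on $M$.
\end{definition}

\begin{lemma}\label{lem:contract}
If $S$ is closed in $M$ and $W$ is a flat of $S$, then $S/W$ is closed in $M/W$.
\end{lemma}

\begin{proof}
The image of an extension of $S$ is zero, an element of $S/W$, or an extension of $S/W$. So a form as in the definition for $S/W$ pulls back to one for $S$.
\end{proof}

\begin{lemma}\label{lem:notclosed}
Let $G$ be $K_5$ with one edge removed, or a simple graph on six vertices that properly contains $K_{3,3}$. Then $M(G)$ is not closed in any larger system.
\end{lemma}

\begin{proof}
Let $w$ be an extension of $M(G)$. In the first case $M(G)\cup\{w\}$ has rank $4$ and ten elements. In the second it has rank $5$, has at least eleven elements, and contains $M(K_{3,3})$. In both cases it is not cographic, and by (R) it is graphic. Since $G$ is $3$-connected, (W) shows that $w=\pm(\epsilon_i-\epsilon_j)$ for two nonadjacent vertices $i,j$.

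The form $-x_ix_j$ equals $1$ on this vector and $0$ on every other edge of the complete graph. So it vanishes on $M(G)$, is nonnegative on all extensions, and does not vanish on any system containing $w$.
\end{proof}

\section{A criterion bounding the dimension}\label{sec:criterion}

\begin{definition}
Two players build an increasing chain of subsets of a system $M$. The first player begins by naming the $g$ elements of a basis. The second player replaces the current set by any closed subsystem of $M$ containing it. If this is $M$, the game ends. Otherwise the first player adds one element, the second player moves again, and so on. We denote by $h(M)$ the least $n$ such that the first player can force the game to end after naming at most $n$ elements, the basis included.
\end{definition}

Clearly $h(M)\le|M|$. By Lemma~\ref{lem:notclosed}, $h(M(K_5))\le9$.

\begin{theorem}\label{thm:criterion}
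Let $Z$ be matroidal at the cusp, and let $M$ be maximal among the systems that occur in $Z$. Then $\dim Z\le h(M)$.
\end{theorem}

\begin{proof}
Fix $z\in\wZ\cap O(M)$. Since $\sigma(M)$ is simplicial, for each $v\in M$ there is an integral form which is positive on $v$ and zero on the rest of $M$. Let $x_v$ be its character. Near $z$, the closure of $O(S)$, $S\subset M$, is the common zero set of the $x_v$ with $v\in S$.

Let $B\subset M$ be a basis, and let $F\subset\wZ\cap\overline{O(B)}$ be an irreducible closed analytic subset containing $z$. Then $F$ is a complete algebraic variety. Its generic point lies in $O(S)$ for some $B\subset S\subset M$. We claim that $S$ is closed in $M$.

Let $q$ vanish on $S$ and be nonnegative on its extensions. Then $\chi^q$ is a rational function on $\overline{O(S)}$. It is invertible on $O(S)$, and it is regular along $O(M')$ for every system $M'\supset S$. Since $Z$ is matroidal at the cusp, these orbits cover $F$. Hence $\chi^q$ is a nonzero constant on $F$. It does not vanish at $z$, which means that $q$ vanishes on $M$. This proves the claim.

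Now let the first player follow an optimal strategy, and let the second player reply as follows. Given the basis $B$, choose an irreducible component $F$ of $\wZ\cap\overline{O(B)}$ through $z$, and play the corresponding closed system $S$. Here $\dim F\ge\dim Z-g$. When an element $w$ is added, replace $F$ by a component of $F\cap\overline{O(S\cup\{w\})}$ through $z$. This lowers the dimension by one.

When the game ends, $F\subset\overline{O(M)}$ and $\dim F\ge\dim Z-h(M)$. By the maximality of $M$, the complete variety $F$ lies in the affine variety $O(M)$. So it is a point.
\end{proof}

\begin{lemma}\label{lem:step}
Let $g\ge2$ and $v\in M$. By naming at most $h(M/v)+1$ elements, the first player can reach a closed system $S\ni v$ with $S/v=M/v$. For every such $S$, each element of $M\setminus S$ forms a triangle with $v$ and an element of $S$. In particular, if $v$ lies in exactly $t$ triangles, then
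\[
h(M)\le h(M/v)+1+t.
\]
\end{lemma}

\begin{proof}
The first player names $v$ and lifts the moves of an optimal strategy for $M/v$. By Lemma~\ref{lem:contract}, the replies project to legal replies in $M/v$. At the end, an element of $M\setminus S$ has the same nonzero image as some element of $S$, and these two form a triangle with $v$.
\end{proof}

\section{Existence of good elements}\label{sec:good}

\begin{definition}
An element $v\in M$ is \emph{good} if $h(M)\le h(M/v)+3$.
\end{definition}

An element lying in at most two triangles is good. There may be no such element, and we need to pass to a part of $M$ to which (S) applies. The next lemma is a case of Tutte's linking theorem.

\begin{lemma}\label{lem:link}
Let $N$ be a system with no split of order $\le1$. Let $(A,A')$ be a split, and let $D\subset A'$ be a triangle of $N$. Then there is a flat $W$ with
\[
A'=W\oplus(A\cap A')=W\oplus\langle D\rangle .
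\]
\end{lemma}

\begin{proof}
Projection to $A'/\langle D\rangle$ and to $A'/(A\cap A')$ defines two matroids on $N\cap A'$, both of rank $r=\dim A'-2$. We need a common basis. If there is none, Edmonds' intersection theorem \cite[\S11.3]{Oxl11} gives a partition $N\cap A'=E_1\sqcup E_2$ such that the rank of $E_1$ in the first matroid and the rank of $E_2$ in the second add up to at most $r-1$.

The flats $\langle D,E_1\rangle$ and $A+\langle E_2\rangle$ then cover $N$. Each has dimension at least $2$, and their dimensions add up to at most $\operatorname{rank}N+1$. So they form a split of order $\le1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:good}
Suppose that every element of $M$ lies in a triangle.
\begin{enumerate}
\item $M$ has a good element.
\item If $M$ has no split, then every element is good.
\item If $M$ has no split of order $\le1$, then for every split $(A,A')$ there is a good element outside $A'$.
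\end{enumerate}
\end{theorem}

\begin{proof}
Consider triples $(C,C',W)$, where $C$ is a subspace and $W\subset C'$ are proper flats, with
\[
M\subset C\cup C',\qquad V=C\oplus W .
\]
Put $P=C\cap C'$, and identify $N=M/W$ with its projection to $C$. The projection fixes $M\cap C$ and sends $M\cap C'$ into $P$. Hence $N\setminus P=M\setminus C'$. We call the triple a \emph{piece} if $P$ is zero, or is spanned by an element of $N$, or is spanned by a triangle of $N$. For example, $(V,0,0)$ is a piece.

\smallskip
\emph{Step 1: shrinking a piece.} Suppose that $N$ has a split, and choose a split $(A,A')$ of least order. We may name its sides so that $P\subset A'$. We claim that there is a flat $W'$ of $N$ with $A'=W'\oplus(A\cap A')$, such that the projection of $N\cap A'$ to $A\cap A'$ has $0$, $1$ or $3$ nonzero elements.

If the order is at most $1$, any complementary flat will do. If it is $2$, then by Lemma~\ref{lem:link} it suffices to find a triangle of $N$ in $A'$. There is no split of order $0$, so $N\setminus A$ has at least two elements. If they all lie in $P$, then $N\cap P$ is such a triangle. An element of $N\setminus A$ outside $P$ lies in a triangle of $M$. This triangle lies in $C$, so it is a triangle of $N$, and it lies in $A'$. The claim follows.

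Now $(A,A'+W,W'+W)$ is a piece. Its first entry is smaller than $C$, and its second entry contains $C'$. Starting from $(V,0,0)$ and repeating, we reach a piece for which $N$ has no split. In case (2) this is $(V,0,0)$ itself. In case (3) we use the given split first, so that $C'\supset A'$ at the end. It remains to prove that if $N$ has no split, then every $v\in M\setminus C'$ is good.

\smallskip
\emph{Step 2: a piece with no split.} The triangles of $M$ through $v$ lie in $C$, so they are triangles of $N$. By Lemma~\ref{lem:step} we may assume that there are at least three. Then $N\ne R_{10}$. An edge has only two ends, so by Lemma~\ref{lem:cuts}(1) $N$ is not cographic. By (S), $N=M(G)$. The graph $G$ has at least five vertices. It is $4$-connected, since a cut of at most three vertices would give a split.

Write $v=ab$, and let $\Gamma$ be the set of vertices $c$ for which $abc$ is a triangle of $M$. The edges in $P$ form a complete subgraph on at most three vertices, and $ab\notin P$. So at most two of the triangles $abc$ have an edge in $P$. Choose distinct $c_1,c_2\in\Gamma$ so that no other one does.

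The first player reaches a closed system as in Lemma~\ref{lem:step}, and then uses at most two more moves to complete the triangles $abc_1$ and $abc_2$. We claim that the resulting closed system $S$ is $M$.

Every element of $M\setminus S$ has the form $ac$ or $bc$ with $c\in\Gamma\setminus\{c_1,c_2\}$. None of these lies in $C'$. Hence $W$ is a flat of $S$, the system $S/W$ is closed in $N$, and it lacks exactly the edges of $M\setminus S$. Suppose, say, that $bc\notin S$. Then $ac\in S$.

The graph $H=G-\{a,b\}$ is $2$-connected, and all its edges belong to $S/W$. It contains paths from $c$ to $c_1$ and from $c$ to $c_2$ which meet only at $c$. Since $H-c$ is connected, we can enlarge these paths, with $c$ removed, to a partition of its vertices into connected sets $H_1\ni c_1$ and $H_2\ni c_2$. These two sets are adjacent to $c$ and to each other. Contracting them turns $N$ into $M(K_5)$, on the vertices $a,b,c,H_1,H_2$. It turns $S/W$ into $M(K_5\setminus bc)$. This contradicts Lemmas~\ref{lem:contract} and~\ref{lem:notclosed}.
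\end{proof}

\begin{theorem}\label{thm:bound}
Let $g\ge2$. Every system of rank $g$ satisfies $h(M)\le3g-3$. Hence every subvariety $Z\subset A_g$ which is matroidal at the cusp has dimension at most $3g-3$.
\end{theorem}

\begin{proof}
For $g=2$ we have $h(M)\le|M|\le3$. For $g\ge3$ there is a good element, either because some element lies in no triangle or by Theorem~\ref{thm:good}(1). The first claim follows by induction, and the second by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:maximal}
If an irreducible subvariety $Z\subset A_g$ properly contains $J_g$, then its closure in $\oA_g\vor$ is not contained in $U_g$. More generally, if a closed subset of $A_g$ contains $J_g$ and its closure lies in $U_g$ over the $0$-dimensional cusp, then $J_g$ is one of its irreducible components.
\end{corollary}

\begin{proof}
A component containing $J_g$ is matroidal at the cusp, so its dimension is at most $\dim J_g$.
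\end{proof}

\section{Families with $3g-3$ moduli}\label{sec:extremal}

\begin{theorem}\label{thm:equality}
If $g\ge5$ and $h(M)=3g-3$, then $M$ is cubic.
\end{theorem}

\begin{proof}
Since $|M|\ge h(M)$, it suffices to show that $M$ is cographic. We use induction on $g$.

Let $g=5$, and suppose that $M$ is not cographic. By (R), $M=M(G)$ for a nonplanar graph on six vertices with at least twelve edges. If $G$ contains $K_{3,3}$, the first player can obtain its nine edges and one more by naming at most ten elements. Then $h(M)\le10$ by Lemma~\ref{lem:notclosed}.

Otherwise, by Kuratowski's theorem, $G$ contains a subdivision of $K_5$. The sixth vertex has degree at most $2$, since a third neighbor would produce a $K_{3,3}$. An edge $v$ at this vertex lies in at most one triangle, and $M/v=M(K_5)$. So $h(M)\le9+2$ by Lemma~\ref{lem:step}. Both cases contradict $h(M)=12$.

Now let $g\ge6$. By Lemma~\ref{lem:step} and Theorem~\ref{thm:bound}, every element of $M$ lies in at least two triangles. For every good $v$ we have $h(M/v)=3g-6$, so $M/v$ is cubic by induction.

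\smallskip
\emph{Case 1: $M$ has no split.} If $M$ is not cographic, then by (S) it is the system of a nonplanar graph on at least seven vertices. This graph has a $K_5$- or $K_{3,3}$-minor, so it has an edge $v$ whose contraction is still nonplanar. But $v$ is good by Theorem~\ref{thm:good}(2), a contradiction.

\smallskip
\emph{Case 2: $M$ has a split $(A,A')$ of order $\le1$.} An element outside $A'$ lies in two triangles contained in $A$. So $\dim A\ge3$, and likewise $\dim A'\ge3$. Hence both have codimension at least $2$. For a good element $v$, their images form a split of $M/v$ of order $\le1$. This contradicts Lemma~\ref{lem:cuts}(2).

\smallskip
\emph{Case 3: $M$ has splits, all of order $2$.} Choose one with $\dim A\le\dim A'$ and with $\dim A$ as large as possible. Then $\dim A\ge3$ and $\dim A'\ge4$. Put $P=A\cap A'$. By Theorem~\ref{thm:good}(3) there are good elements $v\notin A'$ and $v'\notin A$.

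The images of $A$ and $A'$ form a split of the cubic system $M/v'$, and $A$ maps isomorphically onto its image, together with its lattice. Lemma~\ref{lem:cuts}(2) gives a triangle $T$ generating $L\cap P$ such that
\[
(M\cap A)\cup T=M^*(G_1),
\]
where $T$ is the star of a vertex of $G_1$. We claim that likewise $(M\cap A')\cup T'=M^*(G_2)$, where $T'$ generates $L\cap P$ and is the star of a vertex. If $\dim A\ge4$, this follows in the same way by contracting $v$.

Suppose $\dim A=3$. The set $M\setminus A'$ has at least two elements, and each lies in two triangles contained in $A$. By (R), $M\cap A=M(K_4)$. Therefore $T\subset M$, and projection along $v$ identifies $M/v$ with $M\cap A'$. So $M\cap A'=M^*(G_2)$ for a cubic graph $G_2$.

If $T$ is not the star of a vertex of $G_2$, Lemma~\ref{lem:cuts}(1) gives a split $(A_1,A_2)$ of $M\cap A'$ with $A_1\cap A_2=P$. The two dimensions are at least $3$ and add up to $g+1\ge7$. Say $\dim A_2\ge4$. Then $(A+A_1,A_2)$ is a split of $M$ with both sides of dimension at least $4$, contrary to our choice. This proves the claim, with $T'=T$.

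Modulo $2$, both $T$ and $T'$ are the set of nonzero elements of $(L\cap P)/2$. Delete the two distinguished vertices of $G_1$ and $G_2$, and join the corresponding loose edges in pairs, to obtain a graph $G$. The space $H^1(G,\bZ/2)$ is generated by the edges subject to the vertex relations. So it is the sum of $(L\cap A)/2$ and $(L\cap A')/2$ amalgamated along $(L\cap P)/2$, which is $L/2$. Under this identification $M$ is a set of classes of edges of $G$. Hence $M$ is cographic.
\end{proof}

It remains to show that all cubic systems occur once one does. Two cubic graphs differ by a \emph{flip} if they are obtained from the same graph by inserting an edge at its $4$-valent vertex.

\begin{lemma}\label{lem:flip}
Let $g\ge5$, and let $Z$ be matroidal at the cusp, of dimension $3g-3$. Let $G$ and $G'$ be $3$-edge-connected cubic graphs that differ by a flip. If $M^*(G)$ occurs in $Z$, then so does $M^*(G')$.
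\end{lemma}

\begin{proof}
By Theorems~\ref{thm:criterion}, \ref{thm:bound} and~\ref{thm:equality}, every maximal system occurring in $Z$ is cubic. Let $H$ be the common contraction of $G$ and $G'$, and let $S=M^*(H)$. The outgoing edges at the $4$-valent vertex satisfy $a_1+a_2+a_3+a_4=0$. The three ways of inserting an edge give
\[
w=a_1+a_2,\qquad w'=a_1+a_3,\qquad w''=a_1+a_4 .
\]
No two of these agree up to sign, since the $a_i$ are distinct. We may assume that $M^*(G)=S\cup\{w\}$ and $M^*(G')=S\cup\{w'\}$. Write $\equiv$ for congruence modulo the span of $\sigma(S)$. Then
\[
w^2+w'^2+w''^2=\textstyle\sum a_i^2\equiv0 .
\]
Since the cones form a simplicial fan, the squares of distinct extensions of $S$ span distinct rays modulo this span.

A point of $\wZ\cap O(S\cup\{w\})$ is isolated in this intersection, which is compact and lies in an affine variety. Since $|S|=3g-4$, it lies on an irreducible complete curve $F\subset\wZ\cap\overline{O(S)}$ meeting $O(S)$. Every character of $O(S)$ has degree zero on the normalization of $F$. This gives a relation
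\begin{equation}\label{eq:balance}
\textstyle\sum_u m_u u^2\equiv0,\qquad m_u>0,
\end{equation}
over the extensions $u$ for which $F$ meets $O(S\cup\{u\})$. Each of these systems is cubic, and $w$ is one of the $u$. We must show that $w'$ is too.

Suppose that $S$ has no split of order $\le1$. By (W), each $u$ is one of $w,w',w''$. If $w'$ is absent from \eqref{eq:balance}, then $w^2$ and $w''^2$ span opposite rays. Then $w'^2$ is congruent to zero or lies on one of these rays, which is impossible.

Now suppose that $S$ has a split $(A,A')$ of order $\le1$. By Lemma~\ref{lem:cuts}(2), each $u$ lies outside $A\cup A'$. The triangles at the two ends of the edge $u$ give
\[
u=a+b=\tilde a+\tilde b,\qquad a,\tilde a\in S\setminus A',\quad b,\tilde b\in S\setminus A .
\]
The nonzero vector $t=a-\tilde a=\tilde b-b$ spans $A\cap A'$. It is the new edge of a flip at $u$, so $S\cup\{t\}$ is cographic. If $t\notin S$, this system would be cubic and have a split of order $1$. So $t\in S$. Taking $u=w$, we find $w''=\pm t$, and therefore $w'^2\equiv-w^2$.

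For any triangle $\{t,c,c-t\}$ of $S$ we have
\begin{equation}\label{eq:triangle}
c\otimes t+t\otimes c=c^2+t^2-(c-t)^2 .
\end{equation}
The squares of the elements of $S$ are independent. So the images $\bar c\in V/t$, one for each triangle through $t$, are independent. Since $V/t=A/t\oplus A'/t$, there is a projection of the symmetric tensors to $(A/t)\otimes(A'/t)$. It kills $\sigma(S)$ and sends $u^2$ to $\bar a\otimes\bar b$. Up to sign, these images belong to one linearly independent set.

Hence \eqref{eq:balance} contains some $u$ for which the image of $u^2$ is opposite to that of $w^2$. We have $u^2\equiv a\otimes b+b\otimes a$, and by \eqref{eq:triangle} this class depends only on $\bar a\otimes\bar b$. Thus $u^2\equiv-w^2\equiv w'^2$, and $u=w'$.
\end{proof}

\begin{theorem}\label{thm:extremal}
Let $g\ge5$, and let $Z\subset A_g$ be matroidal at the cusp, of dimension $3g-3$.
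\begin{enumerate}
\item A system $S$ occurs in $Z$ iff it is cographic. In that case $\wZ\cap O(S)$ has pure dimension $3g-3-|S|$.
\item Up to positive multiples, the monodromy forms of the maximal degenerations of $Z$ are exactly the forms $\sum_e\ell_e(e^*)^2$ on $H_1(G,\bZ)$, where $G$ is a graph of genus $g$, the $e^*$ are the classes of its edges, and the $\ell_e$ are positive rational numbers.
\end{enumerate}
\end{theorem}

\begin{proof}
The maximal systems that occur are cubic, so all systems that occur are cographic. By Caporaso's linkage theorem \cite{Cap12}, any two $3$-edge-connected cubic graphs of genus $g$ are joined by a sequence of flips through $3$-edge-connected graphs. By Lemma~\ref{lem:flip}, every cubic system occurs. Moreover, every cographic system $S$ is contained in a cubic one $M$ \cite[Prop.~A.2.4]{CV10}.

Take $z\in\wZ\cap O(M)$. The functions $x_v$, $v\in M$, from the proof of Theorem~\ref{thm:criterion} define a map of germs $(\wZ,z)\to(\bC^{3g-3},0)$. The point $z$ is isolated in its fiber, so the map is finite and surjective. Hence $\wZ$ meets $O(S)$. Also, every arc $x_v=s^{n_v}$ with all $n_v>0$ lifts to $\wZ$ after a ramified base change. So every rational point in the relative interior of $\sigma(M)$ is a multiple of a monodromy form.

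Let $F$ be the closure of a component of $\wZ\cap O(S)$. Then $\dim F\ge3g-3-|S|$. Let $M'$ be maximal among the systems whose orbit meets $F$. The intersection $F\cap O(M')$ is complete and affine, hence finite. So $\dim F\le|M'|-|S|\le3g-3-|S|$. This proves (1).

By (1), the map $(x_v)_{v\in S}$ has a fiber of the expected dimension at each point of $\wZ\cap O(S)$. It is therefore finite and surjective on a general slice of $\wZ$ through that point. Lifting arcs as above realizes every rational ray in the relative interior of $\sigma(S)$. Conversely, every monodromy form lies in the cone of a system that occurs. This proves (2).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{A maximal degeneration is needed}
In the Satake compactification, the locus of torus rank at least $4$ has codimension $4g-6$. A general complete intersection of dimension $4g-7$ misses it. All cones of rank at most $3$ are cographic, so the closure of this subvariety in $\oA_g\vor$ lies in $U_g$. For $g\ge5$ its dimension exceeds $3g-3$.

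\subsection{Genus $4$}
The complement of $U_4$ in $\oA_4\perf$ is a single point \cite{HS04,MV12}. Take a general very ample divisor through the point stratum of $M(K_5)$. It lies in $U_4$, has dimension $9=3g-3$, and meets a stratum which is not cographic. So Theorem~\ref{thm:extremal} fails for $g=4$.

\subsection{The Schottky problem}
By Corollary~\ref{cor:maximal}, to prove that $J_g$ is a component of the zero set of some modular forms vanishing on Jacobians, it suffices to show that the maximal degenerations of this zero set have matroidal monodromy forms. One does not need to produce the graphs. It remains open whether, for $g\ge5$, the Schottky locus is the only subvariety of dimension $3g-3$ with a maximal degeneration whose closure lies in $U_g$.

\end{document}
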